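\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\P{\mathbb P}\def\E{\mathbb E}\def\Z{\mathbb Z}\def\T{\mathcal T}\def\K{\mathcal K}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cV{\mathcal V}
\def\g{\gamma}\def\s{\sigma}\def\z{\zeta}\def\la{\lambda}\def\dl{\delta}\def\ka{\kappa}
\def\om{\omega}\def\vt{\vartheta}\def\ep{\varepsilon}\def\G{\Gamma}\def\iy{\infty}
\def\bm{\bar m}\def\KA{K_{\rm Airy}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}\def\Var{\operatorname{Var}}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\noi{\par\medskip\noindent}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf\large Uniform Limit Theorems for ASEP\\ with Step Bernoulli Initial Condition}\end{center}

\begin{abstract}
We construct the current in ASEP with step Bernoulli initial condition from a determinantal point process and independent coin tosses. From this we obtain its three limit laws in total variation, with error bounds uniform in the asymmetry and the density. In the rarefaction fan the KPZ limits hold whenever the asymmetry is much larger than $({\rm time})^{-1/4}$. This threshold is sharp, and so is the resulting rate for the distribution function.
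\end{abstract}

\sect{I. Introduction and Statement of Results}

Tracy and Widom \cite{TW} showed that in ASEP with step Bernoulli initial condition and fixed asymmetry the current has one of three limit laws, according as it is observed inside the rarefaction fan, at its edge, or beyond it. We replace these limits by estimates in total variation whose constants do not depend on the asymmetry, the density or the time. We also find how weak the asymmetry may be before the limits in the fan fail. Behind the estimates is an exact construction of the current from a determinantal point process.

Particles jump to the right at rate $p$ and to the left at rate $q=1-p$, subject to exclusion, where $0\le p<q$. At time zero the positive sites are filled independently with probability $\rho\in(0,1]$ and the rest are empty. Put
\[\g=q-p,\qquad \tau=p/q,\qquad \alpha=(1-\rho)/\rho,\qquad (z;\tau)_n=\prod_{0\le j<n}(1-\tau^jz).\]
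For $x\in\Z$ and $t>0$ let $\T$ be the number of particles in $(-\iy,x]$ at time $t/\g$. If $x_m$ is the position of the $m$th particle from the left, then $\P(\T\ge m)=\P(x_m(t/\g)\le x)$.

The point process lives on $\{0,1,2,\ldots\}$ and has kernel\footnote{Every contour integral includes the factor $1/2\pi i$. Closed contours run counterclockwise and open ones upward, unless we say otherwise. We write $s_\pm=\max(\pm s,0)$.}
\be\K(k,l)=\iint\frac{\Phi(z)\,z^k}{\Phi(z')\,z'^{\,l+1}}\,\frac{dz\,dz'}{z-z'},\qquad
\Phi(z)=\frac{(1+z)^{-x}\,e^{-tz/(1+z)}}{(\alpha z;\tau)_\iy}.\label{K}\ee
Here $z'$ runs over a small circle about 0. The $z$-contour surrounds this circle and the point $-1$, but none of the poles $\tau^{-j}/\alpha$. Let $S_1,S_2,\ldots$ be independent random sets, each of which contains the integers $k\ge0$ independently with probabilities $\tau^k$. Put $Y=\max S_1$.

\noi{\bf Theorem 1}. Let $p>0$. There is a determinantal point process $X=\{X_1<X_2<\cdots\}$ with kernel $\K$. If it is independent of the $S_j$, then $\T$ has the same distribution as
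\[N=\max\{n_1:\ n_1<n_2<\cdots,\ \ n_j\in X_j+S_j\ \text{for all }j\}.\]
Moreover $X_1\le N\le X_1+Y$, and
\be\P(N\ne X_1+Y\mid X)\le\sum_{j\ge2}\tau^{X_j-X_1}.\label{couple}\ee

When $\rho=1$ the process $X$ does not depend on $\tau$, and letting $p\to0$ shows that $X_1$ is distributed as the TASEP current at time $t$. So for step initial condition $\T$ increases stochastically with $\tau$. It lies between the TASEP current and that current plus the independent variable $Y$.

For the asymptotics we need the Gaussian distribution function $G$ and the distribution functions $F(w;s)=\det(I-K_w)_{L^2(s,\iy)}$ of \cite{BBP}, where
\[K_w(\xi,\xi')=\KA(\xi,\xi')+{\rm Ai}(\xi')\int\frac{e^{\z^3/3-\xi\z}}{w-\z}\,d\z\]
and the Airy contour passes to the left of $w$. Thus $F(\iy;s)=F_2(s)$ and $F(0;s)=F_1(s)^2$. A prime on $F$ means $d/ds$. We assume that $v=x/t>-1$, and that $v<1$ if $\rho=1$. Set
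\[r=\min\Big(\frac{1+v}2,\,\rho\Big),\qquad\chi=r(1-r),\qquad\ka=(t\chi^2)^{1/3},\qquad d=x+(1-2r)t\ge0,\]
\[w=\ka\,\frac{\rho-(1+v)/2}{r(1-\rho)},\qquad\beta=\frac{\alpha r}{1-r}\in[0,1],\qquad
\mu=\frac{(x+t)^2}{4t}+\sum_{j\ge1}\Big(\frac{\tau^j}{1-\tau^j}-\frac{\beta\tau^j}{1-\beta\tau^j}\Big),\]
with $w=\iy$ when $\rho=1$.

\noi{\bf Theorem 2}. (a) For each $W\ge0$ there is a constant $C_W$, depending on nothing else, such that when $w\ge-W$
\[\sum_{m\in\Z}\Big|\,\P(\T=m)-\frac1\ka\,F'\Big(w;\frac{\mu-m}\ka\Big)\Big|\le C_W\Big(\frac1\ka+\frac1{(\g\ka)^2}\Big).\]
Each term of the sum is at most $C_W(\g\ka)^{-2}$, and in Theorem 1 we have $\P(N\ne X_1+Y)\le C_W(\g\ka)^{-5/2}$.

(b) There is an absolute constant $C$ such that when $w<0$, with $\s=(d\chi)^{1/2}$,
\[\sum_{m\in\Z}\Big|\,\P(\T=m)-\frac1\s\,G'\Big(\frac{\rho x+\chi t-m}\s\Big)\Big|\le C\Big(\frac1\s+\frac1{(\g\s)^2}+\frac1{|w|^{3/2}}\Big).\]

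Summation over $m$ gives the same bounds for the distribution functions. In case (a), for example,
\be\sup_m\Big|\,\P(x_m(t/\g)\le x)-F\Big(w;\frac{\mu-m}\ka\Big)\Big|\le C_W\Big(\frac1\ka+\frac1{(\g\ka)^2}\Big).\label{BE}\ee
We shall see that $F(w;s)=F_2(s)+O(1/w)$ as $w\to\iy$. So for fixed parameters we recover the three limits in Theorems 2 and 3 of \cite{TW}, with errors $O(t^{-1/3})$, $O(t^{-1/3})$ and $O(t^{-1/2})$, and we obtain local limit theorems as well.

But no parameter has to be fixed: $\rho$ may tend to 0 or 1, $v$ may tend to $-1$, and $\g$ may tend to 0. For fixed $\rho$ and $v\le2\rho-1$, all that is needed is $\g^3t\to\iy$. In terms of the true time $T=t/\g$ this says $\g\gg T^{-1/4}$. Neither this condition nor the right side of (\ref{BE}) can be improved in general.

\noi{\bf Theorem 3}. (a) There is an absolute $c>0$ such that if $\rho=1$ and $\g\ka\ge1/c$, then for all $\mu'$ and all $\ka'>0$
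\[\sup_{s}\Big|\,\P\Big(\frac{\mu'-\T}{\ka'}\le s\Big)-F_2(s)\Big|\ge c\,\Big(\frac1\ka+\frac1{(\g\ka)^2}\Big).\]

(b) Fix $\rho$ and $v\in(-1,1)$ with $v\le2\rho-1$, and let $x=\lfloor vt\rfloor$. If $\g t\to\iy$ and $\g^3t\to0$, then there are $\mu_t$ and $\s_t\asymp(t/\g)^{1/4}$ such that the distribution of $(\T-\mu_t)/\s_t$ converges to $G$.

\medskip
For fixed asymmetry, weak limits are now known far beyond \cite{TW}. The transition laws $F(w;\cdot)$ and their higher rank versions were obtained in \cite{AB}, and convergence to the KPZ fixed point in \cite{QS,ACH}. At the borderline, where $\g^3t$ is constant, one gets the crossover laws of the KPZ equation \cite{ACQ,SS,CQ}. A Gaussian regime below the borderline was found in \cite{GJ} for the stationary process. For TASEP with step initial condition, rates follow from results on Wishart matrices \cite{EK}. Ferrari and Frings \cite{FF} computed finite time corrections by expanding kernels, and for $\rho=1$ they found the constant $\sum\tau^j/(1-\tau^j)$, which appears here as $\E Y$. We know of no earlier proof of a rate or a local limit theorem in the fan when $p>0$, nor of a treatment of the range $\g\to0$, $\g^3t\to\iy$.

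That certain {\it averages} for ASEP equal averages over a determinantal process is due to Borodin and Olshanski \cite{BO}, following \cite{B}. When $\rho=1$ our $X$ is their discrete Laguerre ensemble, and a matching with Schur measures for Bernoulli data is in \cite[App.~B]{AB}. A shift by a variable like $Y$ occurs in the identities of \cite{IMS}. What Theorem 1 adds is that the equality of averages comes from a coupling, so that no transform has to be inverted. The recursion behind it is akin to the factorization of $q$-rook polynomials \cite{GR}.

Two ranges are left open. Theorem 2(b) says nothing when $\g\s$ stays bounded, although we expect a Gaussian limit there too. Theorem 3(b) omits the very weak asymmetries $\g t=O(1)$.

From now on $p>0$. The case $p=0$ of the estimates for $\T$ follows by continuity.

\sect{II. The Point Process}

We use Okounkov's theorem \cite{O}. Let $h_\pm(z)$ be the generating functions of the complete symmetric functions under two Schur-positive specializations. Give a partition $\nu$ probability proportional to the product of the two values of $s_\nu$. Then $\{\nu_i-i\}_{i\ge1}$ is determinantal, with kernel
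\[(i,j)\mapsto\iint\frac{h_+(z)\,h_-(1/z')}{h_-(1/z)\,h_+(z')}\,\frac{z'^{\,j}}{z^{i+1}}\,\frac{dz\,dz'}{z-z'}.\]
The contours are circles $|z'|<|z|$ in an annulus where the series for $h_+(z)^{\pm1}$ and $h_-(1/z)^{\pm1}$ converge.

For a large integer $n$ take
\[h_+(z)=\frac{(1+(1-t/n)z)^n}{(\alpha z;\tau)_\iy},\qquad h_-(z)=(1+z)^{n+x}.\]
Then $\nu_1\le n+x$, so the points $n+x-1-\nu_i+i$ are nonnegative. When $\alpha<1$ their kernel is (\ref{K}) with $e^{-tz/(1+z)}$ replaced by $(1-\frac tn\frac z{1+z})^n$. This remains true for all $\alpha\ge0$, since the kernel and the correlation functions are analytic in $\alpha$ near $[0,\iy)$. As $n\to\iy$ the kernels converge entrywise to $\K$. On a discrete space this implies that $X$ exists.

Theorem 1 of \cite{TW}, after the substitution made in \S V of that paper and with $z=-\eta$, states that for $m\ge1$
\be\P(\T\ge m)=\int\frac{\det(I-\la K_2)}{(\la;\tau)_m}\,\frac{d\la}\la,\qquad
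K_2(z,z')=\frac{\Phi(z')}{\Phi(\tau z')\,(z'-\tau z)}.\label{TW}\ee
The $\la$-contour surrounds all the poles, and $K_2$ acts on a small clockwise circle about $-1$.

\noi{\bf Lemma 1}. We have
\be\E\prod_{k\ge0,\ k\notin X}(1-\la\tau^k)=\det(I-\la K_2).\label{holes}\ee
For $0<\vt<1$, with a contour surrounding $0$ and $-1$ but no other singularity,
\be\E\sum_j\vt^{X_j}=\frac1{1-\vt}\int\frac{\Phi(z)}{\Phi(\vt z)}\,\frac{dz}z.\label{first}\ee

\noi{\bf Proof}. Define $g_l$ by
\be\sum_{l\ge0}g_l(z)\,z'^{\,l}=\frac{\Phi(z)}{\Phi(z')\,(z-z')}.\label{gl}\ee
Split the $z$-contour in (\ref{K}) into a circle about the $z'$-contour and a small circle $\mathcal C$ about $-1$. The first contributes $\dl_{kl}$. So the complement of $X$ has kernel
\[(I-\K)(k,l)=-\int_{\mathcal C}z^k\,g_l(z)\,dz.\]
Given $\ep>0$, both $z^l$ and $g_l(z)$ are $O((1+\ep)^l)$ on $\mathcal C$ if $\mathcal C$ is small enough. Hence, with $D$ denoting multiplication by $\tau^k$, the operator $D^{1/2}(I-\K)D^{1/2}$ is a product of two Hilbert--Schmidt operators. The left side of (\ref{holes}) is its Fredholm determinant. Reversing the factors gives the operator on $\mathcal C$ with kernel
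\[-\sum_l\tau^lz^l\,g_l(z')=-\frac{\Phi(z')}{\Phi(\tau z)\,(z'-\tau z)}.\]
Once the orientation is reversed this is conjugate to $K_2$, which proves (\ref{holes}).

The same computation with $\vt$ for $\tau$ shows that $\sum\vt^k(I-\K)(k,k)$ is minus the contribution of $-1$ to the right side of (\ref{first}). The contribution of 0 is $\sum\vt^k$. \hfill$\Box$

\sect{III. A Combinatorial Identity and the Coupling}

For $|\la|<1$ put $e(n)=1/(\la\tau^n;\tau)_\iy$, with $e(\iy)=1$. Let $S$ be distributed as the $S_j$. For $0\le k<n\le\iy$ let $n'$ be the largest element of $k+S$ which is less than $n$. It exists because $0\in S$. The identity is
\be\E\,e(n')=\frac{e(n)}{1-\la\tau^k}.\label{step}\ee
For $n=k+1$ both sides equal $e(k)$. Suppose it holds for $n-1$. Conditioning on whether $n-1\in k+S$, we find that the left side for $n$ is
\[e(n-1)\Big[\tau^{n-1-k}+\frac{1-\tau^{n-1-k}}{1-\la\tau^k}\Big]=e(n-1)\,\frac{1-\la\tau^{n-1}}{1-\la\tau^k}=\frac{e(n)}{1-\la\tau^k}.\]
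The case $n=\iy$ follows by passing to the limit.

Now condition on $X$. Put $N_{J+1}^J=\iy$, and for $j=J,J-1,\ldots,1$ let $N_j^J$ be the largest element of $X_j+S_j$ which is less than $N_{j+1}^J$. As $J$ increases, $N_j^J$ decreases to a limit $N_j\ge X_j$. These limits form a chain as in Theorem 1, and they dominate every other chain. So $N_1=N$.\footnote{If $X$ is finite we stop at $J=|X|$, and if it is empty we put $N=\iy$. The conclusion shows that the latter has probability zero.} Applying (\ref{step}) repeatedly gives
\be\E\,[\,e(N_j)\mid X\,]=\prod_{i\ge j}\frac1{1-\la\tau^{X_i}}.\label{cond}\ee

Take $j=1$, multiply by $(\la;\tau)_\iy$ and use (\ref{holes}). We get $\E\,(\la;\tau)_N=\det(I-\la K_2)$, first for $|\la|<1$ and then for all $\la$. The integral
\[\int\frac{(\la;\tau)_n}{(\la;\tau)_m}\,\frac{d\la}\la\]
over a large circle equals 1 if $n\ge m$ and 0 otherwise. Therefore (\ref{TW}) gives $\P(\T\ge m)=\P(N\ge m)$.

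Clearly $X_1\le N\le X_1+Y$, with equality on the right unless $S_1$ contains some $k\ge N_2-X_1$. Given $X$ and $N_2$, this has probability at most $\tau^{N_2-X_1}/(1-\tau)$. The coefficient of $\la$ in (\ref{cond}) shows that $\E[\tau^{N_2}\mid X]=(1-\tau)\sum_{j\ge2}\tau^{X_j}$. This gives (\ref{couple}) and completes the proof of Theorem 1.

We record the moments of $Y$. Since $\P(Y=n)=\tau^n(\tau;\tau)_\iy/(\tau;\tau)_n$, Euler's identity gives $\E z^Y=(\tau;\tau)_\iy/(\tau z;\tau)_\iy$. So $Y$ is a sum of independent geometric variables with ratios $\tau,\tau^2,\ldots$. Using $\g\le1-\tau\le2\g$ and $1-\tau^j\ge j(1-\tau)\tau^{(j-1)/2}$, we get
\be\E Y=\sum_{j\ge1}\frac{\tau^j}{1-\tau^j},\qquad\Var Y=\sum_{j\ge1}\frac{\tau^j}{(1-\tau^j)^2}\le\frac C{\g^2},\qquad\E(Y-\E Y)^4\le\frac C{\g^4}.\label{Y}\ee

\sect{IV. Estimates for the Kernel}

We treat the two cases of Theorem 2 together. In case (a) we write $\s$ for $\ka$ and allow the constants $C,c>0$ to depend on $W$. Put
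\[a=d\chi/\s^2,\qquad b=t\chi^2/\s^3,\qquad h=1/(\g\s).\]
In case (a) we have $b=1$ and $a=2w_-$, and we set $\dl=\s^{-1}+h^2$. In case (b) we have $a=1$ and $b=(2|w|)^{-3/2}$, and we set $\dl=\s^{-1}+h^2+b$. We assume that $\dl$ is small, and put
\[L=\log(1/\dl),\qquad R=L^{3/5}.\]
Note that $L\le2\log(1/h)$ and $\s^{-1}\le h$.

We use the variables $y,\,\z,\,u$ given by
\[z=z_0(1+y),\qquad z_0=\frac r{1-r},\qquad y=\frac\z\s,\qquad u=\frac z{1+z}=r+\frac{\chi y}{1+ry}.\]
Write $\Phi=\Phi_0\Phi_1/(1-\alpha z)$, where $\Phi_1(z)=1/(\alpha\tau z;\tau)_\iy$. We describe the three factors in turn.

First, $z\Phi_0'/\Phi_0=-M(u)$, where
\[M(u)=xu+tu(1-u)=M(r)+d\,(u-r)-t\,(u-r)^2.\]
Integrating gives, for $|y|\le1/2$,
\be\log\frac{z^{M(r)}\,\Phi_0(z)}{z_0^{M(r)}\,\Phi_0(z_0)}=t\chi^2y^3\Big(\frac13+O(y)\Big)-d\chi\,y^2\Big(\frac12+O(y)\Big).\label{Phi0}\ee

Second, $\Phi_1(z)/\Phi_1(z_0)=\prod_{j\ge1}(1-\theta_jy)^{-1}$ with $\theta_j=\beta\tau^j/(1-\beta\tau^j)$. Here
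\be\theta_1\le1/\g,\qquad\theta_{j+1}\le\tau\theta_j,\qquad\Lambda:=\sum\theta_j\le\sum\theta_j(1+\theta_j)\le C\g^{-2}.\label{theta}\ee

Third, $1-\alpha z$ is a constant multiple of $\Pi(\z)=(w_+-\z)/(1+w_+)$, which we read as 1 when $\rho=1$.

The point $X_1$ will lie near $\bm=M(r)-\Lambda$. To an integer $k$ we attach the number $s=(\bm-k)/\s$. Define
\[\Psi(\z)=(1+y)^{\bm}\,\frac{\Phi_0(z)\,\Phi_1(z)}{\Phi_0(z_0)\,\Phi_1(z_0)},\]
\[A(k)=\int\frac{\Psi(\z)}{\Pi(\z)}\,(1+y)^{-s\s-1}\,d\z,\qquad B(k)=\int\frac{\Pi(\z)}{\Psi(\z)}\,(1+y)^{s\s-1}\,d\z,\]
the contours being those of $z$ and $z'$ in (\ref{K}). Then $B(k)=0$ for $k<0$. Expanding $1/(z-z')$ gives
\be z_0^{\,l-k}\,\K(k,l)=\s^{-2}\sum_{j\ge0}A(k-j)\,B(l-j).\label{AB}\ee

For real $\z_0$ let $\G_A(\z_0)$ consist of the rays from $\z_0$ at angles $\pm\pi/5$, and $\G_B(\z_0)$ of the rays at angles $\pm2\pi/3$. We cut these wedges off at $|y|=c_0$, a small absolute constant.

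\noi{\bf Lemma 2}. Let $|\z_0|\le L$ and $s\ge-L$. On the wedges,
\be\log\Psi(\z)=\frac{b\z^3}3-\frac{a\z^2}2+O\Big(\frac{b|\z|^4+a|\z|^3}\s+h^2|\z|^2\Big).\label{local}\ee
The wedges can be completed to contours for $A(k)$ and $B(k)$ by arcs which contribute $O(e^{-c\s^2})$ and $O(e^{-c\s^2-3s_+})$ respectively. (If $\z_0>w_+$, the pole $w_+$ is crossed in deforming the contour for $A$.)

\noi{\bf Proof}. On the wedges either $|y|\le\g/2$ or $|\arg y|\ge\pi/6$, since $L\ll1/h$. In both cases
\[\log(1-\theta_jy)+\theta_j\log(1+y)=O(\theta_j(1+\theta_j)|y|^2).\]
So (\ref{local}) follows from (\ref{Phi0}) and (\ref{theta}).

We describe the upper halves of the arcs. Put $\Omega=t\chi^2+d\chi\ge\s^2$ and $n=M(r)+c_1\Omega$, where $c_1$ is small depending on $c_0$. Let
\[f(u)=\log|z^n\Phi_0(z)|=n\log|u|-(n-x)\log|1-u|-t\Re u.\]
By (\ref{Phi0}) we have $f-f(r)\le-c\Omega$ at the end of $\G_A$ and $f-f(r)\ge c\Omega$ at the end of $\G_B$. We choose the arcs so that these inequalities persist. We shall use
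\[M(r)=tr^2+dr,\qquad M(r)-x=t(1-r)^2-d(1-r).\]

From the end of $\G_B$ follow the circle $|u|={\rm const}$ to the negative axis. On it $df/d\Re u=(n-x)/|1-u|^2-t$. This is negative, because $|1-u|\ge1-r+c_0\chi/4$ and $n-x\le t(1-r)^2+c_1t\chi^2$. So $f$ increases along the arc, while $|z|$ decreases.

From the end $u_1$ of $\G_A$ move straight toward $u=1$ for as long as $t|u|^2<n$. Then follow the circle $|1-u|={\rm const}$ to the real axis on the right of 1. Both $|u|$ and $|z|$ increase along this path. On the circle $df/d\Re u=n/|u|^2-t\le0$. On the segment the derivative of $f$ has the sign of
\[\Re(n/u+tu)-x-t\le n/|u|+t|u|-x-t.\]
The right side decreases as $|u|$ increases there, so it suffices to show that $n\le M(|u_1|)$. Write $|u_1|=r+\ep$, so that $\ep\ge c_0\chi/2$. If the segment is present then $t|u_1|^2<n$, which gives $2t\ep<d+c_1(t\chi+d)$. Hence $t\ep\le2d/3$, and
\[M(|u_1|)-M(r)=d\ep-t\ep^2\ge d\ep/3\ge c_1\Omega.\]
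So $f$ decreases along the path. The segment may run all the way to $u=1$, which is $z=\iy$. This does no harm: then $d>0$, so $\alpha>0$, and $\Phi_1$ decays faster than any power on large arcs which stay away from the positive axis.

It remains to bound the other factors. We have $n-k\ge c_1\Omega/2+s_+\s$. On the arc for $B$ we have $|z/z_0|\le1-c$ and
\[|\Pi(\z)\,\Phi_1(z_0)/\Phi_1(z)|\le C\s e^{2\Lambda},\qquad\Lambda\le Ch^2\Omega.\]
The arc has bounded length in the variable $z/z_0$, and the bound for $B$ follows.

In the $y$-plane the path for $A$ consists of part of a ray from $-1/r$ and an arc centered there. So at each of its points $|y|\ge c$, and either $\Im y\ge c$ or $\Re y\le0$. Hence $|\Pi|$ and all the $|1-\theta_jy|$ are at least $c/|y|$. By (\ref{theta}) at most $C/\g$ of the numbers $\theta_j|y|$ lie in $[1/2,2]$, and the smaller ones have sum at most $C/\g$. The larger ones give $|1-\theta_jy|\ge1$. Therefore
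\[|\Pi(\z)^{-1}\Phi_1(z)/\Phi_1(z_0)|\le(C|z/z_0|)^{C/\g}.\]
Since $1/\g=h\s\ll\Omega$, this is absorbed by $e^{-c\Omega}|z/z_0|^{k-n}$, with a factor $|z_0/z|$ to spare. The path has bounded length in the variable $z_0/z$, and the bound for $A$ follows. \hfill$\Box$

\medskip
Lemma 2 reaches only a distance $L\s$ to the right of $\bm$. The points beyond that are controlled by (\ref{first}). Put $\ell=1-\vt$ and $\eta=1-\ell u$. A direct computation gives $\Phi_0(z)/\Phi_0(\vt z)=e^{H(u)}$, where
\be H=x\log\eta+\frac t\ell\Big(\eta+\frac\vt\eta-1-\vt\Big),\qquad
\frac{dH}{du}=-\frac\ell\eta\Big[d-2t(u-r)+\frac{t\ell\,u(1-u)}\eta\Big].\label{H}\ee

\noi{\bf Lemma 3}. If $\vt=1-1/\s$ then $\E\sum_j\vt^{X_j-\bm}\le C$.

\noi{\bf Proof}. In (\ref{first}) let $u=r+\chi\xi/\s$, where $\xi$ runs over the rays from $-1$ at angles $\pm\pi/3$ until $|u-r|=1$. Close the contour on the right by an arc of a circle $|\eta|={\rm const}$.

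Integrating $z\Phi_0'/\Phi_0=-M$ gives $H(r)=M(r)\log\vt+O(1)$. On the rays (\ref{H}) gives
\[\frac{dH}{d\xi}=-(1+O(\s^{-1}))\,\big[a-2b\xi+O(b+b|\xi|/\s)\big].\]
So there $\Re H-H(r)\le C-c\,(a|\xi|+b|\xi|^2)\le C-c|\xi|$. On the arc $\Re H$ is a constant plus a positive multiple of $\cos\arg\eta$, so it is largest at the ends. Thus the last bound also holds on the arc if there we read $|\xi|$ as $\s/\chi$, its value at the ends. We keep this convention.

Since $y=(u-r)/(r(1-u))$, on the whole contour $|\arg y|\ge\pi/3$ and $c\le\s|y|\le C|\xi|$. Hence $(1-\alpha\vt z)/(1-\alpha z)$ is bounded. Also, in the sector $|\arg y|\ge\pi/3$,
\[\frac{z\Phi_1'(z)}{\Phi_1(z)}-\Lambda=\sum_j\frac{\theta_j(1+\theta_j)\,y}{1-\theta_jy}=O(\g^{-2}|y|).\]
The segment from $\vt z$ to $z$ stays in this sector. Integrating along it gives $|\Phi_1(z)/\Phi_1(\vt z)|\le\vt^{-\Lambda}e^{Ch^2|\xi|}$.

Altogether $|\Phi(z)/\Phi(\vt z)|\le C\vt^{\bm}e^{-c|\xi|}$. Finally $dz/z=du/(u(1-u))$. This is $O(|d\xi|/\s)$ on the rays and has bounded total variation on the arc. The lemma follows. \hfill$\Box$

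\sect{V. Asymptotics}

We first find the distribution of $X_1$ in the two cases, and then pass to $\T$ by Theorem~1.

\noi{\it Case} (a). We write $\om(s)$ for any function of the form $C\exp(Cs_-^{3/2})$. Observe that $\om(-2R)=\dl^{-o(1)}$, while $e^{-R^2}\le\dl^{10}$. Put $\tilde A(k)=e^{-2s}A(k)$ and $\tilde B(k)=e^{2s}B(k)$, which only conjugates the kernel (\ref{AB}). With the wedges now extended to infinity, define
\[\cA(s)=\int_{\G_A(-1)}e^{\z^3/3-a\z^2/2-s(\z+2)}\,\frac{d\z}{\Pi(\z)},\qquad
\cB(s)=\int_{\G_B(-3)}e^{-\z^3/3+a\z^2/2+s(\z+2)}\,\Pi(\z)\,d\z.\]
These functions are entire. Within distance one of a real $s$ they are bounded by $\om(s)e^{-s/2}$.

By (\ref{local}) we have, on the cut wedges,
\[|\Psi/\Pi|\le Ce^{-c|\z|^3},\quad|1+y|\ge1-1/\s\quad\text{on }\G_A(-1),\]
\[|\Pi/\Psi|\le Ce^{-c|\z|^3},\quad|1+y|\le1-3/\s\quad\text{on }\G_B(-3).\]
For $s<0$ we use instead of the bounds on $|1+y|$ the bound $|1+y|^{\pm s\s}\le e^{2|s\z|}$. The logarithms of the integrands for $\tilde A,\tilde B$ differ from those for $\cA,\cB$ by $O(\dl(1+|s|)|\z|^4)$. So Lemma 2 gives, for $s\ge-2R$,
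\be|\tilde A(k)-\cA(s)|+|\tilde B(k)-\cB(s)|\le\dl\,\om(s)\,e^{-s/2}.\label{approx}\ee
Changing $k$ by one multiplies the integrands by $1+O((1+|\z|)/\s)$. So in the same way
\be|\tilde A(k)-\tilde A(k-1)|+|\tilde B(k)-\tilde B(k-1)|\le\s^{-1}\om(s)\,e^{-s/2}.\label{diff}\ee

Let $J_s$ be the operator on $L^2(0,\iy)$ with kernel
\[\int_0^\iy\cA(s+\xi+\xi'')\,\cB(s+\xi'+\xi'')\,d\xi''.\]
The shift $\z\to\z+w_-$ shows that this kernel equals
\[e^{-(2+w_-)(\xi-\xi')}\,K_w(s+w_-^2+\xi,\ s+w_-^2+\xi').\]
So $\det(I-J_s)=F(s)$, where we abbreviate $F(s)=F(w;s+w_-^2)$. To get estimates which hold for all $s$ we need to know that this determinant is stable.

\noi{\bf Lemma 4}. For a suitable $\om$, the function $\cD(E)=\det(I-J_s-E)$ and its first two derivatives with respect to $E$, in trace norm, are $O(e^{-2s_-^2})$ on the ball $\|E\|_1\le1/\om(s)$.

\noi{\bf Proof}. By Bothner \cite{Bo}, the largest eigenvalue $\la_0$ of $\KA$ on $(s,\iy)$ satisfies
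\[1-\la_0\sim c\,|s|^{3/4}\exp\big(-\tfrac23\sqrt2\,|s|^{3/2}\big)\qquad(s\to-\iy).\]
Hence $\|(I-\KA)^{-1}\|\le\om(s)$. We also use the known bound $F_2(s)\le Ce^{-s_-^3/12}$, recalled in the same paper.

Let $J_s^0$ be $J_s$ with $K_w$ replaced by $\KA$, and let $Q=(I-J_s^0)^{-1}$. Apply the identity $(I-K)^{-1}=I+K+K(I-K)^{-1}K$ to $K=\KA$. The outer factors absorb the exponential weights at a cost $Ce^{Cs_-}$, so $\|Q\|\le\om(s)$. The operator $J_s-J_s^0$ has rank one and norm at most $\om(s)/(1+w_+)$. If $\|QE\|_1\le1/2$, then
\[\cD(E)=F_2(s+w_-^2)\,\det(I-QE)\,\big[1-\tr\,(I-QE)^{-1}Q\,(J_s-J_s^0)\big].\]
This is bounded by $\om(s)F_2(s+w_-^2)$. Cauchy's estimates bound the derivatives on a smaller ball, at the cost of further powers of $\om(s)$. The decay of $F_2$ absorbs them all. \hfill$\Box$

\medskip
Taking $E=0$ in the last formula gives $F(w;s)=F_2(s)+O(1/w)$ uniformly in $s$, as stated in \S I. Next take $E=J_{s+\ep}-J_s$ with $\ep$ complex. Then $\|E\|_1\le|\ep|\,\om(s)e^{-s}$, and Cauchy's estimates give
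\be|F^{(n)}(s)|\le C\,e^{-s_+-s_-^2}\qquad(1\le n\le3).\label{Fder}\ee

Now let $m$ be an integer with $s=(\bm-m)/\s\ge-R$. The probability $\P(X_1>m)$ is the determinant of $I-\K$ on $\{k\le m\}$. Negative $k$ may be included, since the corresponding columns of (\ref{AB}) vanish. Identify sequences with step functions. Then $\K$ on $\{k\le m\}$ is conjugate to the product of the operators on $L^2(0,\iy)$ with kernels
\[\tilde A(m-\lfloor\s\xi\rfloor-\lfloor\s\xi'\rfloor)\qquad\text{and}\qquad\tilde B(m-\lfloor\s\xi\rfloor-\lfloor\s\xi'\rfloor).\]
By (\ref{approx}) these are within $\dl\,\om(s)$ of the two factors of $J_s$ in Hilbert--Schmidt norm. Therefore
\[\P(X_1>m)=\cD(E_m),\qquad\|E_m\|_1\le\dl\,\om(s),\]
and Lemma 4 applies. In particular
\be\P(X_1>\bm+R\s)\le C\dl^{10}.\label{tail}\ee

Replacing $m$ by $m-1$ has the effect of removing the term $j=0$ from (\ref{AB}). This term is $V/\s$, where $V$ has kernel $\tilde A(m-\lfloor\s\xi\rfloor)\,\tilde B(m-\lfloor\s\xi'\rfloor)$. Similarly $dJ_s/ds=-\cV$, where $\cV$ has kernel $\cA(s+\xi)\,\cB(s+\xi')$. A determinant is affine in a rank one perturbation, so
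\[\s\,\P(X_1=m)=-\cD'(E_m)[V],\qquad F'(s)=-\cD'(0)[\cV].\]
We have $\|\cV\|_1\le\om(s)e^{-s}$ and $\|V-\cV\|_1\le\dl\,\om(s)e^{-s}$. Lemma 4 now gives
\be|\s\,\P(X_1=m)-F'(s)|\le C\dl\,e^{-|s|}\qquad(s\ge-R).\label{llt}\ee

We also need the repulsion between points. In the $2\times2$ determinant for $\P(k,l\in X)$, subtract one row from the other and then one column from the other. By (\ref{diff}), for $k<l\le\bm+2R\s$,
\[\P(k,l\in X)\le\om(-2R)\,\s^{-4}\,(l-k)^2\,e^{-(\bm-l)_+/\s}.\]
Since $\sum n^2\tau^n\le2\g^{-3}$ and $\dl\ge h^2$, it follows that
\be\sum_{k<l\le\bm+2R\s}\P(k,l\in X)\,\tau^{l-k}\le\om(-2R)\,h^3\le Ch^{5/2}.\label{pairs}\ee

\noi{\it Case} (b). Now $\Pi(\z)=-\z$, and we write $F$ for $G$. Let $s\ge-2R$. Move the contour for $A$ to $\G_A(L)$. We cross the pole at 0 and no other, since the next lies beyond $1/h$. By (\ref{local}), and because $bL^3\le1$, we have $|\Psi|\le Ce^{-c|\z|^2}$ on this wedge. Since $R\ll L$,
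\[A(k)=1+O(e^{-cL^2}).\]
Using $\G_B(-3)$ we get $|B(k)|\le Ce^{CR^2-3s_+}$, and $R^2\ll L^2$. So for $k,l\le\bm+2R\s$, with $s$ now attached to $l$, formula (\ref{AB}) becomes
\be z_0^{\,l-k}\,\K(k,l)=\bar B(l)+O(\s^{-1}e^{-cL^2-3s_+}),\label{rank1}\ee
where, by summing a geometric series,
\[\bar B(l)=\s^{-2}\sum_{j\ge0}B(l-j)=\frac1\s\int\frac{(1+y)^{s\s-1}}{\Psi(\z)}\,d\z.\]

The main term in (\ref{rank1}) has rank one. So the expected number of pairs of points of $X$ in $[0,\bm+2R\s]$ is $O(e^{-cL^2})$. This bounds the left side of (\ref{pairs}). It also bounds the sum over $m\le\bm+2R\s$ of $\K(m,m)-\P(X_1=m)$.

For $|s|\le R$ we evaluate $\bar B$ on $\G_B(-s)$, which passes through the saddle point of $e^{\z^2/2+s\z}$. The estimates of Lemma 2 apply to this integral also. The part of the wedge where $|\z|\ge CL$ contributes $O(e^{-cL^2})$. On the rest, the logarithm of the integrand is $\z^2/2+s\z+O(\dl(1+|s|+|\z|)^3)$. Hence
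\[\s\bar B(l)=G'(s)+O\big(\dl(1+|s|)^3G'(s)+e^{-cL^2}\big).\]
The numbers $\s^{-1}G'(s)$ with $|s|\le R$ sum to $1+O(\dl)$. It follows that $\P(|X_1-\bm|>R\s)=O(\dl)$, and that
\be\sum_m\Big|\,\P(X_1=m)-\frac1\s\,F'\Big(\frac{\bm-m}\s\Big)\Big|\le C\dl.\label{X1}\ee
In case (a) the same inequality follows from (\ref{Fder}), (\ref{tail}) and (\ref{llt}).

\noi{\it From $X_1$ to $\T$}. We use (\ref{couple}) on the event $X_1\le\bm+R\s$. The terms with $X_j\le\bm+2R\s$ are covered by the left side of (\ref{pairs}). For the others $X_j-X_1\ge(X_j-\bm)/2$. With $\vt=1-1/\s$ we have $\tau\le1-\g\le\vt^{1/h}$, so for these terms
\[\tau^{X_j-X_1}\le e^{-R/(2h)}\,\vt^{X_j-\bm}.\]
By Lemma 3 their sum has expectation $O(e^{-R/(2h)})=O(h^3)$. Thus $\P(N\ne X_1+Y)$ is $O(h^{5/2})$ in case (a), where $\dl\le2h$, and it is $O(\dl)$ in case (b).

Since $Y$ is independent of $X_1$, we deduce from (\ref{X1}) that
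\[\sum_m\Big|\,\P(\T=m)-\frac1\s\,\E\,F'\Big(\frac{\bm+Y-m}\s\Big)\Big|\le C\dl.\]
Expand about $Y=\E Y$. The linear term has mean zero. By (\ref{Y}) and (\ref{Fder}), which is obvious for $G$ with $e^{-|s|}$ on the right, replacing $Y$ by $\E Y$ costs $O(h^2/\s)$ in each term and $O(h^2)$ in the sum.

In case (b) we have $\beta=1$, so $\bm+\E Y=M(\rho)=\rho x+\chi t$. In case (a),
\[M(r)+\ka w_-^2=M(r)+\frac{d^2}{4t}=\frac{(x+t)^2}{4t},\]
so $\bm+\E Y+\ka w_-^2=\mu$. This gives the two sums in Theorem 2. In case (a), by (\ref{tail}) and (\ref{llt}), a single term is $O(\dl/\s+\dl^{10}+h^{5/2})=O(h^2)$.

We assumed that $\dl$ is small. If it is not, all the assertions are trivial, because by (\ref{Fder}) the sums are always $O(1+\s^{-1})$. This completes the proof of Theorem 2.

\sect{VI. Sharpness}

\noindent{\it Proof of Theorem} 3(a). By Theorem 2, $\T$ has an atom of mass at least $c/\ka$. So its distribution function is at distance at least $c/(2\ka)$ from every continuous one. We may therefore assume that $h^2\ge C_1/\ka$ with $C_1$ large. Then $\g$ is small, and by (\ref{Y}) we have $\ep:=\Var Y/(2\ka^2)\asymp h^2$.

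Since $\rho=1$, neither $X$ nor $\bm$ depends on $\tau$. Applying (\ref{X1}) with $\tau=1/2$ gives $\P(X_1\ge m)=F_2((\bm-m)/\ka)+O(1/\ka)$. We use $\P(N\ne X_1+Y)=O(h^{5/2})$ and keep one more term in the expansion about $\E Y$. The result is
\[\P\Big(\frac{\mu-\T}\ka\le s\Big)=F_2(s)+\ep\,F_2''(s)+O(\ka^{-1}+h^{5/2}).\]
The error term is as small a multiple of $\ep$ as we please.

Suppose the left side is uniformly within $\ep$ of $F_2(s+b_0+b_1s)$. Taking $s=0$ and $s=1$ shows that $b_0,b_1=O(\ep)$. The functions $F_2'$, $sF_2'$ and $F_2''$ are linearly independent on $[0,1]$, since they are analytic and $F_2$ is not Gaussian. By Taylor's theorem the distance is then at least $c\ep$. \hfill$\Box$

\noi{\it Proof of Theorem} 3(b). Here $d=0$. Put
\[\ell=1-\tau,\qquad\ep=(\ell t)^{-1/2}\to0,\qquad U=\ep/\ell\to\iy.\]
Let ${\bf e}_0,{\bf e}_1,\ldots$ be standard exponential variables, independent of each other and of everything else. By (\ref{cond}),
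\be Z=\sum_{j\ge1}\tau^{X_j}{\bf e}_j\quad\text{has the distribution of}\quad\tau^\T\sum_{k\ge0}\tau^k{\bf e}_k.\label{Z}\ee
(The analogue for the KPZ equation is in \cite{GS}.) We show that $Z$ is nearly Gaussian by estimating its cumulants.

We have $\E e^{\la Z}=\det\big(I+\sum_{n\ge1}\la^nD^n\K\big)$, with $D$ as in \S II. So the $n$th cumulant is a linear combination, with coefficients depending only on $n$, of the traces of the products $D^{n_1}\K\cdots D^{n_j}\K$ with $\sum n_i=n$. By (\ref{gl}) these equal traces of products of the operators $T_{n_i}$, where
\[T_n(z,z')=\frac{\phi_n(z)}{z'-\tau^nz},\qquad\phi_n(z)=\frac{\Phi(z)}{\Phi(\tau^nz)}=\frac{e^{H_n(u)}}{(\alpha z;\tau)_n},\]
and $H_n$ is (\ref{H}) with $\vt=\tau^n$. For small $\alpha$ the operators act on the circle $|z|=\tau^{-1/2}$. We deform it to the circle $\G$ with diameter $[-\tau^{-1/2},z_1]$, where $z_1$ corresponds to $u_1=r-\ep$. Then the formula extends by analyticity to our $\alpha$, since $\alpha z_1<1$.

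In the $u$-plane $\G$ is $u=u_1+\varrho\,(1-e^{i\psi})$, with $\varrho=1/\ell+O(1)$. Fix $n$, and let $\eta=1-(1-\tau^n)u$ have the value $\eta_1$ at $u_1$. Then
\[\Re\eta-\eta_1=-(1-\tau^n)\varrho\,(1-\cos\psi),\qquad-C\ell\,(1-\cos\psi)\le\log|\eta/\eta_1|\le C(1-\cos\psi).\]
Use $\Re(1/\eta)\le1/|\eta|$ and $|x|\le t$ in (\ref{H}). This gives
\[\Re H_n(u)-H_n(u_1)\le-c\,(t/\ell)(1-\cos\psi)\le-c\,|u-u_1|^2/\ep^2.\]
The factor $|(\alpha z;\tau)_n|$ is smallest at $z_1$. Also $\phi_n(z_1)\sim\phi^n$, where $\phi=\phi_1(z_1)$. Indeed $H_n(u_1)-nH_1(u_1)=O(\ell^2t\ep)=o(1)$ by (\ref{H}), and $1-\alpha z_1\ge c\ep\gg\ell$. Hence on $\G$
\be|\phi_n|\le C\phi^n\,e^{-c|u-u_1|^2/\ep^2}.\label{phin}\ee

The operator with kernel $1/(z'-\tau^nz)$ is the Riesz projection followed by composition with $z\mapsto\tau^nz$, which maps the disc into itself. By Littlewood's theorem its norm is bounded. The distance from $\tau^n\G$ to $\G$ is at least $c\ell$. So (\ref{phin}) gives
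\[\|T_n\|\le C\phi^n,\qquad\|T_n\|_2^2\le CU\phi^{2n},\qquad|\tr T_n|\le CU\phi^n.\]
Therefore the $n$th cumulant of $Z$ is $O(U\phi^n)$.

For lower bounds put $u=r+\ep\xi$. By (\ref{H}), $H_n(u)-H_n(u_1)\to n(\xi^2-1)$. Dominated convergence gives
\[\frac{\tr T_n}{U\phi^n}\to\frac{e^{-n}}{n\chi}\int_{\Re\xi=-1}e^{n\xi^2}\,(-\xi)^{-k}\,d\xi,\]
where $k=0$ if $v<2\rho-1$ and $k=n$ if $v=2\rho-1$. The integral is a Gaussian density or a $k$-fold integral of one, so it is positive. Now $\E Z=\tr T_1$, and $\Var Z\ge\E\sum\tau^{2X_j}=\tr T_2$. Thus $\E Z\asymp U\phi$ and $\Var Z\asymp U\phi^2$.

It follows that the normalized cumulants of $Z$ of order $n\ge3$ are $O(U^{1-n/2})$. So $Z$ is asymptotically Gaussian, and so is $\log Z$, on a scale $\asymp U^{-1/2}$. The last sum in (\ref{Z}) has mean $1/\ell$ and variance at most $1/\ell$. Its logarithm therefore fluctuates by $O(\ell^{1/2})=o(U^{-1/2})$. Hence $\T$ is asymptotically Gaussian on the scale $U^{-1/2}/\ell\asymp(t/\g)^{1/4}$. \hfill$\Box$

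\begin{thebibliography}{99}

\bibitem{AB} A. Aggarwal and A. Borodin, {\it Phase transitions in the ASEP and stochastic six-vertex model}, Ann. Probab. {\bf47} (2019), 613--689.

\bibitem{ACH} A. Aggarwal, I. Corwin and M. Hegde, {\it KPZ fixed point convergence of the ASEP and stochastic six-vertex models}, arXiv:2412.18117.

\bibitem{ACQ} G. Amir, I. Corwin and J. Quastel, {\it Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions}, Comm. Pure Appl. Math. {\bf64} (2011), 466--537.

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, {\it Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. {\bf33} (2005), 1643--1697.

\bibitem{B} A. Borodin, {\it Stochastic higher spin six vertex model and Macdonald measures}, J. Math. Phys. {\bf59} (2018), 023301.

\bibitem{BO} A. Borodin and G. Olshanski, {\it The ASEP and determinantal point processes}, Comm. Math. Phys. {\bf353} (2017), 853--903.

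\bibitem{Bo} T. Bothner, {\it From gap probabilities in random matrix theory to eigenvalue expansions}, J. Phys. A {\bf49} (2016), 075204.

\bibitem{CQ} I. Corwin and J. Quastel, {\it Crossover distributions at the edge of the rarefaction fan}, Ann. Probab. {\bf41} (2013), 1243--1314.

\bibitem{EK} N. El Karoui, {\it A rate of convergence result for the largest eigenvalue of complex white Wishart matrices}, Ann. Probab. {\bf34} (2006), 2077--2117.

\bibitem{FF} P. L. Ferrari and R. Frings, {\it Finite time corrections in KPZ growth models}, J. Stat. Phys. {\bf144} (2011), 1123--1150.

\bibitem{GR} A. M. Garsia and J. B. Remmel, {\it $Q$-counting rook configurations and a formula of Frobenius}, J. Combin. Theory Ser. A {\bf41} (1986), 246--275.

\bibitem{GJ} P. Gon\c calves and M. Jara, {\it Crossover to the KPZ equation}, arXiv:1004.2726.

\bibitem{GS} V. Gorin and S. Sodin, {\it The KPZ equation and moments of random matrices}, J. Math. Phys. Anal. Geom. {\bf14} (2018), 286--296.

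\bibitem{IMS} T. Imamura, M. Mucciconi and T. Sasamoto, {\it Solvable models in the KPZ class: approach through periodic and free boundary Schur measures}, arXiv:2204.08420.

\bibitem{O} A. Okounkov, {\it Infinite wedge and random partitions}, Selecta Math. {\bf7} (2001), 57--81.

\bibitem{QS} J. Quastel and S. Sarkar, {\it Convergence of exclusion processes and the KPZ equation to the KPZ fixed point}, J. Amer. Math. Soc. {\bf36} (2023), 251--289.

\bibitem{SS} T. Sasamoto and H. Spohn, {\it The crossover regime for the weakly asymmetric simple exclusion process}, J. Stat. Phys. {\bf140} (2010), 209--231.

\bibitem{TW} C. A. Tracy and H. Widom, {\it On ASEP with step Bernoulli initial condition}, J. Stat. Phys. {\bf137} (2009), 825--838.

\end{thebibliography}
\end{document}
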